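\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Jn}{\mathcal J(\nu)}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\title{Moduli of continuity and isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp form of Morrey's embedding theorem is established for domains in $\R^n$ which are only assumed to support an isoperimetric inequality of dimension $\nu\ge n$. The optimal modulus of continuity with respect to the geodesic distance is determined for Sobolev spaces of any order $m\neq\nu$ built upon any rearrangement-invariant norm, and for all the classical spaces $W^{m,p}$. Unlike embeddings into rearrangement-invariant spaces, the result is not obtained by writing $\nu$ in place of $n$ in the classical one. The optimal H\"older exponent is $m-\frac np-(\nu-n)$ if $(m-1)p<\nu-1$, and jumps to $m-\frac\nu p$ when this threshold is crossed. At the threshold, the larger exponent is valid if and only if $p\le2$. The proofs rest on a Whitney decomposition in the space of Taylor polynomials and on a family of extremal domains made of branching cusps.
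\end{abstract}

\maketitle

\section{Introduction}

The Sobolev space $V^mX(\Omega)$ depends on an order $m\in\N$, on a rearrangement-invariant norm $X$ by which the $m$-th order derivatives are measured, and on a domain $\Omega\subset\R^n$, $n\ge2$. The choice $X=L^p$ gives the classical spaces, denoted by $V^{m,p}(\Omega)$, and the choice of an Orlicz norm gives the Orlicz-Sobolev spaces.

Since the work of Maz'ya \cite{Ma60}, the irregularity of a domain of finite measure has been quantified through the relative isoperimetric inequality
\begin{equation}\label{iso}
P(E;\Omega)\ge c_\Omega|E|^{1-\frac1\nu}\qquad\text{for measurable $E\subset\Omega$ with $|E|\le\tfrac12|\Omega|$.}
\end{equation}
Here $P(E;\Omega)$ is the perimeter of $E$ in $\Omega$, and $\nu\in[n,\infty)$. The domains fulfilling \eqref{iso} for some $c_\Omega>0$ form the Maz'ya class $\mathcal J_{1-1/\nu}$, which we denote by $\Jn$. Lipschitz and John domains belong to $\mathcal J(n)$, whereas cusps lead to larger values of $\nu$; see \cite{HK,KM,Ma}. As far as integrability is concerned, the picture is complete. Cianchi, Pick and Slav\'ikov\'a \cite{CPS} proved that the embeddings into rearrangement-invariant spaces which hold for all $\Omega\in\Jn$ are the classical ones, with $n$ replaced by $\nu$. For instance, $V^{m,p}(\Omega)\to L^\infty(\Omega)$ if $mp>\nu$.

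The other half of the embedding theory concerns moduli of continuity. In $\R^n$ and in regular domains, the optimal moduli were found in \cite{Ci,CP,CR} for integer orders, and by Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} for fractional Orlicz-Sobolev spaces. Results for irregular domains mostly deal with the first order. They include capacitary criteria \cite[Chapter 7]{Ma}, geometric criteria and connections with extension properties \cite{BK,Ko}, and continuity results for Maz'ya classes \cite{MM}. On manifolds, Morrey's inequality has been related to Poincar\'e inequalities and heat kernel bounds under doubling assumptions \cite{Co,BCF}. To our knowledge, it has not been determined which modulus of continuity, if any, follows from \eqref{iso} alone.

The present paper answers this question. We characterize the functions $\omega$ such that
\begin{equation}\label{emb}
V^mX(\Omega)\to\Cc^{\omega(\cdot)}(\Omega)\qquad\text{for every $\Omega\in\Jn$.}
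\end{equation}
Continuity is measured in the geodesic distance of $\Omega$. A slit disk shows that the Euclidean distance cannot be used.

One would expect the H\"older exponent $m-\frac\nu p$ for $V^{m,p}(\Omega)$. If $\nu>n$, this turns out to be correct only when $(m-1)p>\nu-1$, or $(m-1)p=\nu-1$ and $p\le2$. Otherwise, and in particular whenever $m=1$ and $p<\infty$, the optimal exponent is
\begin{equation}\label{gamma}
\gamma=m-\frac np-(\nu-n).
\end{equation}
A logarithmic modulus survives if $\gamma=0$. No modulus exists if $\gamma<0$, even though all functions in the space may be bounded. These facts, collected in Corollary \ref{lebesgue}, are special cases of Theorems \ref{main} and \ref{high}. Those theorems reduce \eqref{emb} to a one-dimensional problem for every $X$ when $m\ne\nu$. For $m=\nu$ our characterization covers $L^1$ and the spaces on which the Hardy averaging operator is bounded. The remaining spaces of that order are left open.

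In $\R^n$, optimal higher-order moduli can be obtained by combining an optimal embedding for the gradient with a first-order result, as in \cite{ACPS}. This strategy breaks down in our setting. Suppose that $n=2$ and $\nu=3$. Then no first-order space other than $V^1L^\infty$ admits an embedding \eqref{emb}, and neither does $V^{2,p}$ for $p<2$. Nevertheless, all functions from $V^{2,2}(\Omega)$ are H\"older continuous with exponent $\frac12$. Campanato type arguments are unavailable as well, since \eqref{iso} implies neither a doubling property nor Poincar\'e inequalities on balls.

We work instead with the map which takes a point to the Taylor polynomial of $u$ at that point. Inequality \eqref{iso} forces most of these polynomials to be nearly shared, at every scale $\rho$, by a set of measure at least $c\rho^\nu$. A thin Euclidean neighborhood of a curve has room for only a limited number of such sets, and this limits the oscillation of $u$ along the curve. Exceptional points are joined to good ones through a sequence of Whitney decompositions. This step adapts the Calder\'on-Zygmund method and the chaining along level sets used by Haj\l asz \cite{Ha}. A stopping time argument, in which one integrates over the values of $u$, then accounts for the threshold $(m-1)p=\nu-1$. To prove sharpness, we build a tree of cusps which saturates the resulting estimate for any prescribed distribution of $|\nabla^mu|$.

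The one-dimensional quantities entering the estimates are introduced in Section \ref{aux}, and background on function spaces is given in Section \ref{spaces}. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Auxiliary functions}\label{aux}

Throughout, $n\ge2$, $\nu\in[n,\infty)$ and $m\in\N$. The letters $c,C$ denote positive constants which may change from line to line. The relations $\lesssim$ and $\approx$ hold up to such constants. A prime on an exponent denotes the H\"older conjugate.

In this section we assume that $m<\nu$. Set
\[
\kappa=1-\frac m\nu,\qquad p_0=\frac{\nu-1}{m-1},\qquad q_0=\min\{p_0,p_0'\},
\]
except that $p_0=q_0=\infty$ if $m=1$. Then
\begin{equation}\label{exponents}
m-\frac\nu{p_0}=\frac1{p_0'},\qquad\kappa p_0'=1-\frac1\nu,\qquad(m-1)(p_0-1)=\nu-m\quad\text{if $m\ge2$.}
\end{equation}
Given $r\in(0,\frac12]$, define
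\[
\tau(\rho)=\max\{r,\rho\}\rho^{n-1}\qquad\text{and}\qquad N(\rho)=\tau(\rho)\rho^{-\nu}\qquad\text{for $\rho\in(0,1]$,}
\]
and $\tau(0)=0$. The $\rho$-neighborhood of a curve of length $r$ has measure $\lesssim\tau(\rho)$, and hence contains $\lesssim N(\rho)$ disjoint sets of measure $\rho^\nu$. The function $N$ is non-increasing, and
\begin{equation}\label{N}
N(\rho)\ge1,\qquad\rho N(\rho)\ge r,\qquad N(\rho)^\kappa\tau(\rho)^{\frac m\nu}=N(\rho)\rho^m.
\end{equation}
For a non-increasing function $f\colon(0,\infty)\to[0,\infty)$, let
\[
f^{**}(s)=\frac1s\int_0^sf(t)\,dt\qquad\text{and}\qquad F(s)=\int_0^sf(t)\,t^{-1+\frac m\nu}\,dt.
\]
For $\rho\in[0,1]$ we set $\Theta(f,r,\rho)=\Theta_1+\Theta_2$, where
\begin{equation}\label{Theta}
\Theta_1=N(\rho)^\kappa F(\tau(\rho)),\qquad
\Theta_2=r^{\frac1{p_0'}}\Big\|s^{\frac1{p_0}-\frac1{q_0}}f(s)\Big\|_{L^{q_0}(\tau(\rho),r^\nu)}.
\end{equation}
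It is understood that $\Theta_1=0$ if $\rho=0$, and that $\Theta_2=0$ if $\tau(\rho)\ge r^\nu$. The latter is the case if $\rho\ge r$.

\begin{proposition}\label{basic}
Let $m<\nu$, let $f,r,\rho$ be as above, and write $\tau=\tau(\rho)$. The following properties hold, with constants depending on $m$ and $\nu$.
\\{\rm(i)} $s^{\frac m\nu}f(s)\le s^{\frac m\nu}f^{**}(s)\le F(s)$, and $F(\lambda s)\le\lambda^{\frac m\nu}F(s)$ for $\lambda\ge1$.
\\{\rm(ii)} $\sum_{i\ge l}2^{-im}f^{**}(2^{-i\nu})\lesssim F(2^{-l\nu})$ for every integer $l\ge0$.
\\{\rm(iii)} If $\rho>0$, then $r^{1/p_0'}\tau^{1/p_0}f(\tau)\le(r\tau^{-1/\nu})^{1/p_0'}F(\tau)\le\Theta_1$.
\\{\rm(iv)} $F(r^\nu)\lesssim\Theta(f,r,\rho)$.
\\{\rm(v)} The sequence $(2^lr)^{1/p_0'}F(2^{-l\nu})$, indexed by the integers $l$ with $\tau\le2^{-l\nu}\le r^\nu$, has $\ell^{q_0}$ norm $\lesssim\Theta(f,r,\rho)$.
\end{proposition}

\begin{proof}
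Part (i) follows from the monotonicity of $f$, and (ii) from Fubini's theorem. By \eqref{N}, $r\tau^{-1/\nu}\le N(\rho)^{1-1/\nu}$. Together with (i) and \eqref{exponents}, this gives (iii). Next,
\[
f(s)s^{-1+\frac m\nu}=\big(s^{\frac1{p_0}}f(s)\big)s^{\frac1{\nu p_0'}}s^{-1}.
\]
Hence, H\"older's inequality for the measure $ds/s$ yields $F(r^\nu)\le F(\tau)+C\Theta_2$, and (iv) follows. Similarly, let $\eta_i$ be the norm in \eqref{Theta}, restricted to $(2^{-(i+1)\nu},2^{-i\nu})$. For $l$ as in (v),
\[
2^{l/p_0'}F(2^{-l\nu})\le2^{l/p_0'}F(\tau)+C\sum_{i\ge l}2^{(l-i)/p_0'}\eta_i.
\]
The first term is geometric in $l$ and is estimated by (iii). Young's convolution inequality applies to the second.
\end{proof}

\section{Function spaces}\label{spaces}

\subsection{Spaces of continuous functions}
A \emph{domain} is a connected open set. Its \emph{geodesic distance} $d_\Omega(x,y)$ is the infimum of the lengths of the polygonal curves joining $x$ and $y$ in $\Omega$. By a \emph{modulus of continuity} we mean a function $\omega\colon(0,\frac12]\to(0,\infty)$ which tends to $0$ at $0$ and is comparable to a non-decreasing function. The space $\Cc^{\omega(\cdot)}(\Omega)$ is defined by the finiteness of the seminorm
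\[
\sup_{0<d_\Omega(x,y)\le1/2}\frac{|u(x)-u(y)|}{\omega(d_\Omega(x,y))}.
\]

\subsection{Rearrangement-invariant spaces}
We refer to \cite{BS} for this material. The decreasing rearrangement of a function $g$ is denoted by $g^*$, and is defined on $(0,\infty)$. By $X$ we denote a rearrangement-invariant Banach function space on $(0,1)$, normalized by $\|1\|_X=1$, and by $X'$ its associate space. Dilations are bounded on $X$, and averaging a function over an interval does not increase its norm. If $|\Omega|<\infty$, we set $\|g\|_{X(\Omega)}=\|g^*\|_{X(0,1)}$, which is equivalent to the customary norm. The Lorentz space $L^{p,q}$ corresponds to the functional $\|s^{1/p-1/q}g^*(s)\|_{L^q(0,1)}$.

\subsection{Sobolev spaces on Maz'ya classes}
The space $V^mX(\Omega)$ consists of the $m$-times weakly differentiable functions for which
\[
\|u\|_{V^mX(\Omega)}=\sum_{k=0}^{m-1}\|\nabla^ku\|_{L^1(\Omega)}+\|\nabla^mu\|_{X(\Omega)}
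\]
is finite. The next two results can be found in \cite[Chapter 5]{Ma} and \cite[Section 6]{CPS}, respectively.

\begin{theoremalph}\label{A}
A domain $\Omega$ of finite measure belongs to $\Jn$ if and only if
\begin{equation}\label{SP}
\inf_{a\in\R}\|\varphi-a\|_{L^{\nu'}(\Omega)}\le C\|\nabla\varphi\|_{L^1(\Omega)}\qquad\text{for $\varphi\in W^{1,1}_{\rm loc}(\Omega)$.}
\end{equation}
The best constants $C$ and $1/c_\Omega$ are comparable.
\end{theoremalph}

\begin{theoremalph}\label{B}
If $\Omega\in\Jn$ and $k\ge\nu$ is an integer, then $V^{k,1}(\Omega)\to L^\infty(\Omega)$.
\end{theoremalph}

We also need two local facts. First, $u$ has a continuous representative if $\nabla^mu\in L^{n/m,1}_{\rm loc}$ and $m<n$, or if $\nabla^mu\in L^1_{\rm loc}$ and $m\ge n$; see \cite{CR}. We always use this representative. Second, let $Y$ be $L^1$, or $L\log L$, or $L^{p,q}$ with $1<p<\infty$ and $1\le q<\infty$. Mollifications converge in $Y$, and hence the Meyers-Serrin construction \cite{MS} approximates every $u\in V^mY(\Omega)$ in norm by functions from $C^\infty(\Omega)$. The convergence is locally uniform if $u$ is continuous.

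\section{Main results}\label{results}

The optimal modulus of continuity is made of two functions of $r\in(0,\frac12]$. The first one is
\begin{equation}\label{varrho}
\varrho(r)=r\Big\|s^{-1+\frac{m-1}\nu}\chi_{(r^\nu,1)}(s)\Big\|_{X'}\quad\text{if $m\ge2$,}\qquad\varrho(r)=0\quad\text{if $m=1$.}
\end{equation}
It has the same form as in regular domains. The second one is only defined for $m<\nu$, and is given by
\begin{equation}\label{vartheta}
\vartheta(r)=\sup_{\|f\|_X\le1}\ \inf_{0\le\rho\le1}\Theta(f^*,r,\rho).
\end{equation}

\begin{theorem}{\rm\bf[Case $m<\nu$]}\label{main}
Let $m<\nu$, let $X$ be any rearrangement-invariant space, and set $\sigma=\vartheta+\varrho$. Assume that
\begin{equation}\label{limit}
\lim_{r\to0^+}\sigma(r)=0.
\end{equation}
Then $\sigma$ is a modulus of continuity, and $V^mX(\Omega)\to\Cc^{\sigma(\cdot)}(\Omega)$ for every $\Omega\in\Jn$. More precisely,
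\begin{equation}\label{mainineq}
|u(x)-u(y)|\le C\sigma(r)\|u\|_{V^mX(\Omega)}\qquad\text{if $d_\Omega(x,y)\le r\le\tfrac12$,}
\end{equation}
where $C$ depends only on $n,m,\nu$ and on lower bounds for $c_\Omega$ and $|\Omega|$.

Conversely, let $\omega$ be a modulus of continuity such that $V^mX(\Omega)\to\Cc^{\omega(\cdot)}(\Omega)$ for every bounded $\Omega\in\Jn$, with a norm which may depend on $\Omega$ in any way. Then $\sigma\lesssim\omega$ near $0$. In particular, \eqref{limit} holds.
\end{theorem}

\begin{remark}
Inequality \eqref{mainineq} comes from an estimate in which no norm appears. Let $m<\nu$, $u\in V^{m,1}(\Omega)$, $f=|\nabla^mu|^*$ and $d_\Omega(x,y)\le r\le\frac12$. Then, for every $\rho\in[0,1]$,
\begin{equation}\label{pointwise}
|u(x)-u(y)|\lesssim\Theta(f,r,\rho)+r\int_{r^\nu}^1f(s)s^{-1+\frac{m-1}\nu}\,ds+r\sum_{k=1}^{m-1}\|\nabla^ku\|_{L^1(\Omega)},
\end{equation}
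provided that the right-hand side is finite. The last two terms are absent if $m=1$. Proposition \ref{extremal} shows that the first term is sharp for each individual $f$.
\end{remark}

For larger orders only the function $\varrho$ is relevant.

\begin{theorem}{\rm\bf[Case $m\ge\nu$]}\label{high}
Let $m\ge\nu$ and set $\sigma=\varrho$. Then the converse part of Theorem \ref{main} holds for every $X$. The direct part holds for every $X$ if $m>\nu$. If $m=\nu$, it holds whenever the map $f\mapsto(f^*)^{**}$ is bounded on $X$, with a constant which also depends on this bound.
\end{theorem}

We call $\sigma$ the \emph{optimal modulus} of $V^mX$ on $\Jn$. For the classical spaces it can be computed in all cases.

\begin{corollary}{\rm\bf[Classical Sobolev spaces]}\label{lebesgue}
Let $\nu>n$, $m\in\N$ and $1\le p<\infty$.
\\{\rm(i)} Assume that $(m-1)p>\nu-1$, or that $(m-1)p=\nu-1$ and $p\le2$. If $(m,p)\ne(\nu,1)$, then the optimal modulus of $V^{m,p}$ on $\Jn$ is
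\[
\sigma(r)\approx\begin{cases}
r^{m-\frac\nu p}&\text{if $(m-1)p<\nu$}\\
r\big(\log\frac1r\big)^{\frac1{p'}}&\text{if $(m-1)p=\nu$}\\
r&\text{if $(m-1)p>\nu$.}
\end{cases}
\]
If $(m,p)=(\nu,1)$, then \eqref{emb} fails for every modulus of continuity.
\\{\rm(ii)} In all the remaining cases, let $\gamma$ be given by \eqref{gamma}. Then
\[
\sigma(r)\approx\begin{cases}
r^\gamma&\text{if $\gamma>0$}\\
\big(\log\frac1r\big)^{-\frac1p}&\text{if $\gamma=0$.}
\end{cases}
\]
If $\gamma<0$, then \eqref{emb} fails for every modulus of continuity.
\end{corollary}

The next statement describes two extreme situations. By part (i), the Euclidean isoperimetric inequality alone yields the moduli known for smooth domains. For first-order Lebesgue norms, that part is close to results from \cite{Ko,Co}.

\begin{corollary}\label{extreme}
{\rm(i)} If $m<\nu=n$, then $\vartheta(r)\approx\|s^{-1+\frac mn}\chi_{(0,r^n)}(s)\|_{X'}$.
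\\{\rm(ii)} If $m=1$, $\nu\ge n+1$ and $X\ne L^\infty$, then \eqref{emb} fails for every modulus of continuity.
\end{corollary}

\begin{example}{\rm\bf[Orlicz-Sobolev spaces]}\label{orlicz}
Let $m=1$ and $n<\nu<n+1$, and put $\theta=n+1-\nu$. Let $A$ be a finite-valued Young function whose lower Matuszewska-Orlicz index at infinity exceeds $\nu$. The optimal modulus of $V^1L^A$ on $\Jn$ exists if and only if the function
\begin{equation}\label{orl}
\big\|\max\{s,r^n\}^{-\frac\theta n}\big\|_{L^A(0,1)}^{-1}
\end{equation}
tends to $0$ with $r$, and in this case it is comparable to \eqref{orl}. Thus, if $A(t)$ behaves like $t^p(\log t)^\alpha$ near infinity, then
\[
\sigma(r)\approx\begin{cases}
r^{\theta-\frac np}\big(\log\frac1r\big)^{-\frac\alpha p}&\text{if $p>\frac n\theta$}\\
\big(\log\frac1r\big)^{-\frac{1+\alpha}p}&\text{if $p=\frac n\theta$ and $\alpha>-1$.}
\end{cases}
\]
If $A(t)$ behaves like $e^{t^\alpha}$ with $\alpha>0$, then $\sigma(r)\approx r^\theta(\log\frac1r)^{1/\alpha}$. Even exponential integrability of the gradient does not raise the H\"older exponent above $\theta<1$.
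\end{example}

\section{Proofs of the main results}\label{proofs}

The upper estimates are proved in Subsections \ref{jets} and \ref{upper}, where constants depend on $n,m,\nu$ and on lower bounds for $c_\Omega$ and $|\Omega|$. Sharpness is the subject of Subsections \ref{trees} and \ref{sharp}, where they only depend on $n,m,\nu$.

\subsection{A decomposition in the space of Taylor polynomials}\label{jets}

Let $\Omega\in\Jn$ and $u\in C^\infty(\Omega)\cap V^{m,1}(\Omega)$, and assume that $f=|\nabla^mu|^*$ does not vanish identically. Denote by $T_y$ the Taylor polynomial of $u$ of degree $m-1$ at $y$. For $\lambda>0$ and $y,w\in\Omega$, set
\[
\delta_\lambda(y,w)=\max\bigg\{|y-w|,\ \max_{|\beta|\le m-1}\Big(\frac{|\partial^\beta(T_w-T_y)(y)|}\lambda\Big)^{\frac1{m-|\beta|}}\bigg\}.
\]
We call the open sets $D_\lambda(y,R)=\{w\in\Omega:\delta_\lambda(y,w)<R\}$ \emph{cells}. Expanding $T_w-T_y$ at $y$ shows that
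\begin{equation}\label{taylor}
|\partial^\beta(T_w-T_y)(z)|\le C\lambda R^{m-|\beta|}\qquad\text{if $\delta_\lambda(y,w)\le R$ and $|z-y|\le R$.}
\end{equation}
Consequently, there is $K=K(n,m)\ge1$ such that
\[
\delta_\lambda(w,y)\le K\delta_\lambda(y,w)\qquad\text{and}\qquad\delta_\lambda(y,z)\le K\max\{\delta_\lambda(y,w),\delta_\lambda(w,z)\}.
\]
Vitali's covering argument therefore applies, with the factor $A=2K^2$. Namely, any family of cells with the same $\lambda$ and bounded radii contains a countable disjoint subfamily $\{D_\lambda(y_i,R_i)\}$ such that the cells $D_\lambda(y_i,AR_i)$ cover the centers of the whole family.

The isoperimetric inequality enters the proof of \eqref{pointwise} only through the following lemma.

\begin{lemma}\label{good}
There exists $c_1>0$ such that the sets
\[
G_\lambda=\{y\in\Omega:|D_\lambda(y,R)|\ge c_1R^\nu\ \text{for all $R\in(0,1]$}\}
\]
are relatively closed, increase to $\Omega$ as $\lambda\to\infty$, and satisfy
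\begin{equation}\label{weak}
|\Omega\setminus G_\lambda|\le s\qquad\text{if $\lambda>f^{**}(s)$.}
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity in $\lambda$ is clear. Closedness follows from Fatou's lemma, since $\delta_\lambda$ is continuous and $|\Omega|<\infty$. We claim that, if $c_1\le|\Omega|/4$ is small enough, then for every $y\in\Omega\setminus G_\lambda$ there exists $R\le1$ such that
\begin{equation}\label{bad}
\lambda|D_\lambda(y,AR)|\le\int_{D_\lambda(y,R)}|\nabla^mu|\,dw.
\end{equation}
Put $\phi(t)=|D_\lambda(y,t)|$, and let $t_0\le1$ satisfy $\phi(t_0)<c_1t_0^\nu$. Since $u$ is smooth, $\liminf_{t\to0}\phi(t)t^{-n}>0$. Thus, the function $\phi(t)t^{-\nu-1}$ has a positive infimum on $(0,t_0]$. Choose $R\le t_0/A$ so that its value at $AR$ is at most twice this infimum. Then
\begin{equation}\label{doubling}
\phi(AR)\le2c_1(AR)^\nu\le\tfrac12|\Omega|\qquad\text{and}\qquad\phi(AR)\le C\phi(R/2).
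\end{equation}
Consider the locally Lipschitz function
\[
\psi(w)=\max\bigg\{\frac{|y-w|}R,\ \max_{|\beta|\le m-1}\frac{|\partial^\beta(T_w-T_y)(y)|}{\lambda R^{m-|\beta|}}\bigg\}.
\]
We have $\{\psi<1\}=D_\lambda(y,R)$ and $\{\psi<\frac12\}\supset D_\lambda(y,R/2)$. When $(\partial^\beta T_w)(y)$ is differentiated in $w$, all terms cancel except those containing derivatives of $u$ of order $m$. Its gradient is thus bounded by $C|y-w|^{m-1-|\beta|}|\nabla^mu(w)|$. Hence $R|\nabla\psi|\le1+C|\nabla^mu|/\lambda$ a.e.\ in $D_\lambda(y,R)$. The coarea formula and \eqref{iso}, applied to the sets $\{\psi<t\}$ with $\frac12<t<1$, yield
\[
\frac{c_\Omega}2R\,\phi(R/2)^{1-\frac1\nu}\le\phi(R)+\frac C\lambda\int_{D_\lambda(y,R)}|\nabla^mu|\,dw.
\]
By \eqref{doubling}, the left-hand side is at least $c\,c_1^{-1/\nu}\phi(AR)$, with $c$ independent of $c_1$. This proves \eqref{bad} for small $c_1$.

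Apply the covering argument to the cells from \eqref{bad}, and let $S=\sum_i|D_\lambda(y_i,AR_i)|$. Then $|\Omega\setminus G_\lambda|\le S$ and $\lambda S\le\int_0^Sf\,ds<\infty$, whence \eqref{weak} follows.

Finally, fix $y\in\Omega$ and a closed ball $\overline B(y,t)\subset\Omega$, and suppose that $y\notin G_\lambda$ for some $\lambda\ge1$. If $R\le t$ in \eqref{bad}, then $\lambda\le\max_{\overline B(y,t)}|\nabla^mu|$. Otherwise, $\lambda|D_1(y,t)|\le\|\nabla^mu\|_{L^1(\Omega)}$. Therefore $y\in G_\lambda$ for large $\lambda$.
\end{proof}

For integers $l\ge0$, set
\[
f_l=f^{**}(2^{-l\nu}),\qquad F_l=\sum_{i\ge l}2^{-im}f_i,\qquad\lambda_l=C_1f_l,
\]
and write $G_l,\delta_l,D_l$ for the objects associated with $\lambda=\lambda_l$. Note that $f_l\le f_{l+1}\le2^\nu f_l$. Since $f^{**}(\epsilon s)\le f^{**}(s)/\epsilon$ for $\epsilon\le1$, inequality \eqref{weak} allows us to fix $C_1$ so that
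\begin{equation}\label{small}
|\Omega\setminus G_l|<c_12^{-\nu^2}2^{-l\nu}.
\end{equation}
In particular, $G_l\ne\emptyset$. The norms in the next lemma are taken with respect to the counting measure on $G_l$.

\begin{lemma}\label{chain}
Assume that $F_0<\infty$. There exist Borel maps $\Omega\ni y\mapsto y_l\in G_l$ and functions $R_l,e_l\colon G_l\to[0,\infty)$ with
\begin{equation}\label{packing}
\|R_l\|_{\ell^\nu}\le C2^{-l},\qquad\|e_l\|_{\ell^{\max\{1,\nu/m\}}}\le CF_l,
\end{equation}
such that, for each $y\in\Omega$, one has $y_l=y$ for large $l$, and
\begin{gather}
\delta_l(y_l,y_{l+1})+R_{l+1}(y_{l+1})\le R_l(y_l),\qquad|y-y_l|\le R_l(y_l),\label{nested}\\
|u(y)-T_{y_l}(y)|\le e_l(y_l)\label{error}
\end{gather}
for all $l\ge0$.
\end{lemma}

\begin{proof}
For $z\in G_{l+1}\setminus G_l$, let $t(z)=\inf_{w\in G_l}\delta_l(z,w)>0$. Then
\[
D_{l+1}(z,2^{-\nu}t(z))\subset D_l(z,t(z))\subset\Omega\setminus G_l.
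\]
Since $z\in G_{l+1}$, inequality \eqref{small} gives $t(z)<1$ and $|D_l(z,t(z))|\ge c\,t(z)^\nu$. Select disjoint cells $D_l(z_i,t(z_i))$ by the covering argument, and points $w_i\in G_l$ with $\delta_l(z_i,w_i)\le2t(z_i)$. Define $\pi_l\colon G_{l+1}\to G_l$ to be the identity on $G_l$. For $z\in G_{l+1}\setminus G_l$, set $\pi_l(z)=w_i$, where $i$ is the first index with $\delta_l(z_i,z)<At(z_i)$. In this case $\delta_l(w_i,z)\le Ct(z_i)$. Thus, the function $t_l(w)=\sup\{\delta_l(w,z):\pi_l(z)=w\}$ satisfies
\[
\sum_{w\in G_l}t_l(w)^\nu\le C\sum_it(z_i)^\nu\le C|\Omega\setminus G_l|\le C2^{-l\nu}.
\]
Set $y_l=y$ if $y\in G_l$, and $y_l=\pi_l(y_{l+1})$ for the finitely many remaining $l$. For $w\in G_l$, define
\begin{align*}
R_l(w)&=\sum_{i\ge l}\sup\{t_i(z):z\in G_i,\ z_l=w\},\\
e_l(w)&=C\sum_{i\ge l}f_i\sup\{R_i(z)^m:z\in G_i,\ z_l=w\},
\end{align*}
where $z_l$ now denotes the image of $z$ under the map just defined. For fixed $i$ and distinct $w$, the suprema are taken over disjoint sets. Hence \eqref{packing} follows from the triangle inequality. The first inequality in \eqref{nested} holds by definition, and the second follows on summing it. Lastly,
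\[
u(y)-T_{y_l}(y)=\sum_{i\ge l}(T_{y_{i+1}}-T_{y_i})(y).
\]
By \eqref{taylor} and \eqref{nested}, the $i$-th term is bounded by $Cf_iR_i(y_i)^m$. This gives \eqref{error}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{high}: the embeddings}\label{upper}

\begin{proof}[Proof of inequality \eqref{pointwise}]
Fix $r$ and $\rho$, and abbreviate $p=p_0$, $q=q_0$, $\tau=\tau(\rho)$, $N=N(\rho)$ and $\Theta=\Theta(f,r,\rho)$. If $m=1$ and $\rho=0$, then $\Theta=r\|\nabla u\|_{L^\infty}$ and there is nothing to prove. In the other cases, the finiteness of $\Theta$ implies that $\nabla^mu\in Y(\Omega)$, where $Y=L^{\nu/m,1}$ if $\rho>0$ and $Y=L^{p,q}$ if $\rho=0$. In particular, $u$ is continuous. Inequality \eqref{pointwise} passes to limits in $V^mY(\Omega)$. For $m=1$, one uses here that $\Theta_2\le\Theta_1$, by Proposition \ref{basic}(iii). We may therefore assume that $u$ is as in Subsection \ref{jets}. By Proposition \ref{basic}(ii), $F_l\lesssim F(2^{-l\nu})<\infty$.

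Let $l_0$ be the least integer with $2^{-l_0}\le r$. Let $k$ be the least integer with $2^{-k\nu}\le\tau$, and $k=\infty$ if $\rho=0$. Put $S=0$ if $m=1$, and otherwise
\[
S=U+\sum_{l=0}^{l_0}2^{-l(m-1)}f_l,\qquad\text{where }U=\sum_{i=1}^{m-1}\|\nabla^iu\|_{L^1(\Omega)}.
\]
As long as $m-1<\nu$, Fubini's theorem gives
\begin{equation}\label{S}
rS\lesssim rU+r^mf^{**}(r^\nu)+r\int_{r^\nu}^1f(s)s^{-1+\frac{m-1}\nu}\,ds.
\end{equation}
Moreover, $r^mf^{**}(r^\nu)\lesssim\Theta$ by Proposition \ref{basic}(i) and (iv). Thus, it suffices to derive a contradiction from the assumption that
\[
u(x')-u(x)=3H,\qquad d_\Omega(x,x')\le r,\qquad H>\Lambda(\Theta+rS),
\]
where $\Lambda$ is a sufficiently large constant. Set $L=H/r$.

\smallskip\noindent
\emph{Step 1: Parametrization by the values of $u$.}
Let $\Gamma$ be a polygonal curve in $\Omega$ from $x$ to $x'$, parametrized by arc length, of length at most $2r$. For $t\in(0,H)$, let $y^t=\Gamma(\theta)$, where $\theta$ is the first time at which $u(\Gamma(\theta))-u(x)-L\theta=t$. This time is increasing in $t$. Therefore,
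\begin{equation}\label{record}
|\nabla u(y^t)|\ge L,\qquad t'-t\le u(y^{t'})-u(y^t)-L|y^{t'}-y^t|\quad\text{if $t<t'$.}
\end{equation}
For $w\in G_l$, define
\[
g_l(w)=\max\{|\nabla T_w(z)|:|z-w|\le R_l(w)+5\rho\},
\]
and let
\[
Z_l=\{t\in(0,H):g_l(y^t_l)<L\},\qquad a_l(w)=|\{t\in Z_l:y^t_l=w\}|.
\]
These are Borel sets, since $R_l$ vanishes outside a countable set. If $t,t'\in Z_l$ and $y^t_l=y^{t'}_l=w$, then $|T_w(y^{t'})-T_w(y^t)|\le L|y^{t'}-y^t|$. Hence $|t'-t|\le2e_l(w)$, by \eqref{error} and \eqref{record}. It follows that
\begin{equation}\label{mass}
a_l(w)\le2e_l(w)\qquad\text{and}\qquad\sum_wa_l(w)\le H.
\end{equation}

If $m=1$, then $g_l=0$. If $m\ge2$, inequalities \eqref{taylor} and \eqref{nested} yield
\begin{equation}\label{growth}
g_{l+1}(y_{l+1})\le g_l(y_l)+Cf_l\big(R_l(y_l)^{m-1}+\rho^{m-1}\big)\qquad\text{for $y\in\Omega$.}
\end{equation}
For $w\in G_0$, the cell $D_0(w,1)$ has measure at least $c_1$. It thus contains a point at which $\sum_{i=1}^{m-1}|\nabla^iu|\le U/c_1$, and \eqref{taylor} gives $g_0(w)\le C(U+f_0)$. Also, $R_l\le C2^{-l}$, and $\rho\le\tau^{1/\nu}<2^{-l}$ for $l<k$. Altogether,
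\begin{equation}\label{start}
g_l(y_l)\le CS\le L/4\qquad\text{for $y\in\Omega$ and $l\le\min\{k,l_0\}$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: If $\rho>0$, then $|Z_k|\le H/2$.}
Call $w\in G_k$ exceptional if $R_k(w)>\rho$ or $e_k(w)>N^{-m/\nu}F_k$. By \eqref{packing}, there are at most $CN$ exceptional points. By \eqref{mass} and H\"older's inequality, the set of those $t\in Z_k$ for which $y^t_k$ is exceptional has measure at most $CN^\kappa F_k$.

For the other $t\in Z_k$, the cell $D_k(y^t_k,\rho)$ has measure at least $c_1\rho^\nu$ and lies in the $2\rho$-neighborhood of $\Gamma$. A maximal disjoint family of these cells has at most $CN$ members. Assign each such $t$ to a member which meets its cell. Suppose that $t<t'$ are assigned to the same member, and put $w=y^t_k$ and $w'=y^{t'}_k$. Then $|w-w'|<4\rho$ and $\delta_k(w,w')\le C\rho$. Both $y^t$ and $y^{t'}$ belong to $\overline B(w,5\rho)$, where $|\nabla T_w|<L$. By \eqref{record}, \eqref{error} and \eqref{taylor},
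\[
t'-t\le e_k(w)+e_k(w')+Cf_k\rho^m\le CN^{-\frac m\nu}F_k.
\]
The last inequality holds because $f_k\le2^{km}F_k$ and $2^k\rho\le2N^{-1/\nu}$. Summing over the members gives
\[
|Z_k|\le CN^\kappa F_k\le C\Theta_1\le CH/\Lambda\le H/2.
\]

\smallskip\noindent
\emph{Step 3: The stopping time argument.}
If $m=1$ or $k\le l_0$, then $Z_k=(0,H)$, which contradicts Step 2. Thus $m\ge2$ and $k>l_0$. Let $W$ be the set of those $t\in(0,H)$ which lie outside $Z_l$ for some finite $l\le k$. Then $|W|\ge H/2$. This follows from Step 2 if $\rho>0$. If $\rho=0$, it follows from \eqref{record}, since $y^t_l=y^t$ for large $l$.

For $l_0\le l<k$, set $\epsilon_l=(2^lr)^{1/p'}F_l/H$. Proposition \ref{basic}(v) and \eqref{exponents} imply that
\begin{equation}\label{eps}
\Big(\sum_{l_0\le l<k}\epsilon_l^q\Big)^{\frac1q}\le\frac C\Lambda\qquad\text{and}\qquad f_l\le2^{lm}F_l=L\epsilon_l(2^{l\nu}r)^{\frac1p}.
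\end{equation}
Since $r\rho^{\nu-1}\le\tau$, we have $f_l\rho^{m-1}\le L\epsilon_l(2^{l\nu}\tau)^{1/p}$. The sum of these terms is at most $CL/\Lambda$. Hence, the terms containing $\rho$ in \eqref{growth} contribute at most $L/4$ over the range $l_0\le l<k$. Define
\[
b_l(w)=\min\{1,f_lR_l(w)^{m-1}/L\}.
\]
Given $t\in W$, sum \eqref{growth} from $l_0$ up to the first index at which $t$ leaves $Z_l$. In view of \eqref{start}, we obtain that $\sum_{l_0\le l<k}\chi_{Z_l}(t)b_l(y^t_l)\ge c$. Each $b_l$ vanishes outside a countable set, and so integration over $W$ gives
\begin{equation}\label{stop}
cH\le\sum_{l_0\le l<k}\sum_wa_l(w)b_l(w).
\end{equation}
On the other hand, by \eqref{mass}, \eqref{exponents}, H\"older's inequality, \eqref{packing} and \eqref{eps},
\[
\sum_wa_lb_l^{p-1}\le2\Big(\frac{f_l}L\Big)^{p-1}\sum_we_lR_l^{\nu-m}\le C\Big(\frac{f_l}L\Big)^{p-1}F_l2^{-l(\nu-m)}\le CH\epsilon_l^p.
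\]
If $p\le2$, then $b_l\le b_l^{p-1}$, whence $\sum_wa_lb_l\le CH\epsilon_l^p$. If $p>2$, H\"older's inequality and the second bound in \eqref{mass} give $\sum_wa_lb_l\le CH\epsilon_l^{p'}$. In both cases the right-hand side of \eqref{stop} is at most $CH\sum_l\epsilon_l^q\le CH\Lambda^{-q}$. This is a contradiction for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{mainineq}]
If $m\ge2$, then $\varrho(r)\gtrsim r$. Thus, for $m<\nu$, it suffices to take the infimum over $\rho$ in \eqref{pointwise} and to use H\"older's inequality in $X$. If $m\ge\nu+1$, then $\nabla u$ is bounded by Theorem \ref{B}, and \eqref{mainineq} follows as well.

Let $\nu\le m<\nu+1$. We claim that, for $u$ as in Subsection \ref{jets} and $d_\Omega(x,x')\le r$,
\begin{equation}\label{large}
|u(x)-u(x')|\lesssim F_{l_0}+rS.
\end{equation}
Indeed, assume that $F_{l_0}<\infty$ and $u(x')-u(x)=3H$ with $H>\Lambda rS$. Step 1 above, with $\rho=0$, does not use the condition $m<\nu$. By \eqref{start}, $Z_{l_0}=(0,H)$. If $R_{l_0}(y^t_{l_0})=0$, then $y^t_{l_0}=y^t$, and \eqref{record} contradicts \eqref{start}. Hence the points $y^t_{l_0}$ range over a countable set. By \eqref{mass} and \eqref{packing}, $H\le2\sum_we_{l_0}(w)\le CF_{l_0}$. This proves \eqref{large}.

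Now, $F_{l_0}\lesssim r^{m-\nu}\int_0^{r^\nu}f\,ds$ if $m>\nu$, and $F_{l_0}\lesssim\int_0^{r^\nu}f^{**}\,ds$ if $m=\nu$. Insert these bounds and \eqref{S} into \eqref{large}. The resulting inequality extends by approximation to $V^{m,1}(\Omega)$ and to $V^mL\log L(\Omega)$, respectively. Under our assumptions, these spaces contain $V^mX(\Omega)$. Since
\[
r^{m-\nu}\|\chi_{(0,r^\nu)}\|_{X'}=r^{m-\nu}\|\chi_{(r^\nu,2r^\nu)}\|_{X'}\lesssim\varrho(r),
\]
inequality \eqref{mainineq} follows.
\end{proof}

\subsection{Trees of cusps}\label{trees}

Let $m<\nu$ and $r\in(0,\frac12]$. Set $\mu=\nu-n+1$ and $r_j=2^{j_0-j}r$ for $j\ge0$, where $j_0\ge1$ is chosen so that $r_0\in(\frac12,1]$. Observe that $N(r_j)=\max\{r,r_j\}r_j^{-\mu}$.

A \emph{tree} is specified by two data. The first is a finite partition of $[0,r)$ into dyadic subintervals $Q$ of $[0,r)$, called \emph{leaves}. We define $J(Q)$ by $|Q|=r_{J(Q)}$, and put $J=\max_QJ(Q)$. The second is a sequence of powers of two $1=M_0\le M_1\le\dots\le M_J$ such that
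\begin{equation}\label{admissible}
M_{j+1}\le2^mM_j\qquad\text{and}\qquad r/r_j\le M_j\le N(r_j).
\end{equation}
For a leaf $Q$ and $j\le J(Q)$, let $Q_j$ be the dyadic interval of length $\max\{|Q|,r/M_j\}$ containing $Q$. Then $|Q_j|\le r_j$ and $Q_{J(Q)}=Q$. For $j>J(Q)$, set $Q_j=Q$. For fixed $j$, any two of the intervals $Q_j$ are equal or disjoint.

A \emph{branch} is a pair $b=(Q,a)$, where $a$ is an endpoint of the leaf $Q$. Two branches $b$ and $b'=(Q',a')$ are \emph{$j$-equivalent} if $b=b'$, or if $Q_j=Q_j'$ and $j\le\min\{J(Q),J(Q')\}$. The equivalence classes are the \emph{nodes of level $j$}. They form a rooted tree in which every node has at most $2^m$ children. When a branch is fixed, $v_j$ denotes its node of level $j$, and $\xi_j$ denotes the midpoint of $Q_j$ if $j\le J(Q)$, and the point $a$ if $j>J(Q)$.

Fix an integer $J^*>J$. For $b=(Q,a)$, let $X_b\colon(0,2)\to[0,1]$ be the continuous function which is constant on $[r_0,2)$, is affine on each interval $[r_{j+1},r_j]$, and satisfies
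\[
X_b(r_j)=\begin{cases}
\max\{1,r_j/r\}\,\xi_j&\text{if $j\le J(Q)$}\\
\text{the point of $Q$ at distance $r_j/2$ from $a$}&\text{if $J(Q)<j\le J^*$}\\
a&\text{if $j>J^*$.}
\end{cases}
\]
Since $|X_b(r_j)-X_b(r_{j+1})|\le r_j$, this function is $2$-Lipschitz. The associated \emph{tree domain} is $\Omega=\bigcup_b\Omega_b$, where
\[
\Omega_b=\big\{(\xi,\eta,\zeta)\in\R\times(0,2)\times\R^{n-2}:|\xi-X_b(\eta)|<(\eta/8)^\mu,\ \max_i|\zeta_i|<\eta\big\}.
\]
The variable $\zeta$ is absent if $n=2$. Cusps of $j$-equivalent branches coincide in $\{\eta\ge r_j\}$. We distinguish the points $z_0=(0,r_{J^*+1},0)$ and $z_1=(r,r_{J^*+1},0)$ of $\Omega$.

\begin{lemma}\label{geometry}
{\rm(i)} If $b$ and $b'$ are not $j$-equivalent, then $\Omega_b\cap\Omega_{b'}$ contains no point with $\eta\le r_j$, unless $a=a'$ and $\eta<r_{J^*}$.
\\{\rm(ii)} $d_\Omega(z_0,z_1)<5r$.
\\{\rm(iii)} Inequality \eqref{SP} holds in $\Omega$ with a constant depending only on $n,m,\nu$.
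\end{lemma}

\begin{proof}
(i) Order the branches from left to right, and let $b$ precede $b'$. We claim that
\begin{equation}\label{gap}
X_{b'}(r_i)-X_b(r_i)\ge r_i^\mu\qquad\text{for $i\ge j$,}
\end{equation}
unless $a=a'$ and $i>J^*$. If $i>J^*$ and $a\ne a'$, the difference is at least $r_J$. Let $i\le J^*$. If $Q=Q'$, then $i>J(Q)$ and the difference equals $|Q|-r_i\ge r_i$. If $Q\ne Q'$, then $Q_i$ and $Q_i'$ are disjoint. The point $X_b(r_i)$ lies in the interval $\{\max\{1,r_i/r\}\xi:\xi\in Q_i\}$, at distance at least $r_i^\mu/2$ from its endpoints. For $i\le J(Q)$ this is due to the bound $M_i\le N(r_i)$, and for $i>J(Q)$ it holds by definition. The same is true for $b'$, and \eqref{gap} follows. By linear interpolation, $X_{b'}(\eta)-X_b(\eta)\ge(\eta/2)^\mu>2(\eta/8)^\mu$ in the required range.

(ii) The axes of the two cusps of a leaf $Q$ meet at height $|Q|$. They join the points at height $r_{J^*+1}$ above the endpoints of $Q$ by a curve of length at most $2\sqrt5|Q|$. It remains to concatenate these curves.

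(iii) Put $r_{-1}=2$. For a node $v$ of level $j$, let $S_v=\Omega_b\cap\{r_j<\eta<r_{j-1}\}$, where $b\in v$. Then $|S_v|\approx r_j^\nu$. If $j\ge1$, let $\hat v$ be the parent of $v$, and let $S_v^+=\Omega_b\cap\{r_j<\eta<r_{j-2}\}$. This set agrees with $S_v\cup S_{\hat v}$ up to a null set. The map
\[
(\xi,\eta,\zeta)\mapsto\big(X_b(r_j\eta)+(r_j\eta/8)^\mu\xi,\ r_j\eta,\ r_j\eta\zeta\big)
\]
takes a box with sides $\approx1$ onto $S_v^+$. Its Lipschitz constant is $\lesssim r_j$ and its Jacobian is $\approx r_j^\nu$. Denote by $\varphi_v$ the mean value of $\varphi$ over $S_v$. Since $\nu'\le n'$, the Sobolev-Poincar\'e inequality in the box yields
\[
\|\varphi-\varphi_v\|_{L^{\nu'}(S_v^+)}+r_j^{\nu-1}|\varphi_v-\varphi_{\hat v}|\le C\int_{S_v^+}|\nabla\varphi|.
\]
Let $\Sigma_v$ be the union of the sets $S_w$ over all descendants $w$ of $v$, including $v$. As $m<\nu$,
\[
|\Sigma_v|\le C\sum_{i\ge j}2^{m(i-j)}r_i^\nu\le Cr_j^\nu.
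\]
If $o$ is the root, then, a.e.\ in $\Omega$,
\[
|\varphi-\varphi_o|\le\sum_v|\varphi-\varphi_v|\chi_{S_v}+\sum_{v\ne o}|\varphi_v-\varphi_{\hat v}|\chi_{\Sigma_v}.
\]
Hence $\|\varphi-\varphi_o\|_{L^{\nu'}(\Omega)}\le C\sum_{v\ne o}\int_{S_v^+}|\nabla\varphi|$. By (i), no point belongs to more than $2^m$ sets $S_v$. Therefore the sets $S_v^+$ have bounded overlap, and \eqref{SP} follows.
\end{proof}

For a node $v$ of level $j\ge1$, put $E_v=\bigcup_{b\in v}\Omega_b\cap\{r_{j+1}\le\eta\le r_j\}$. Then $|E_v|\le Cr_j^\nu$. In the next lemma, the number $h(v)$ is the amount by which a function is allowed to change across $E_v$.

\begin{lemma}\label{trial}
Let $L,c_2>0$, and let numbers $h(v)\ge0$ be assigned to the nodes of positive level of a tree. Consider the condition
\begin{equation}\label{capacity}
\sum_{l>i}h(v_l)\ge c_2L|Q_i|.
\end{equation}
Assume one of the following alternatives.
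\\{\rm(I)} Condition \eqref{capacity} holds for every branch $(Q,a)$ and $0\le i\le J(Q)$.
\\{\rm(II)} $m\ge2$, and $h(v)=h_j$ depends only on the level $j$ of $v$. For some $J_1\le\min_QJ(Q)$, condition \eqref{capacity} holds for every branch and $0\le i\le J_1$, and $\sum_{j_0<j\le J_1}h_j/r_j\ge L$.

If $J^*$ is large enough, then there exists $u\in C^\infty(\Omega)$, vanishing for $\eta\ge r_1$, such that $u(z_1)-u(z_0)=Lr$ and
\begin{equation}\label{derivative}
|\nabla^mu|\le Ch(v)r_j^{-m}\quad\text{in $E_v$}
\end{equation}
for each node $v$ of level $j\ge1$. Here, $C$ also depends on $c_2$.
\end{lemma}

\begin{proof}
Set $g_j=0$ in case (I), and $g_j=\min\{L,\sum_{j_0<l\le j}h_l/r_l\}$ in case (II). Along each branch define affine functions by $P_0=0$ and
\[
P_j(\xi)=P_{j-1}(\xi)+(g_j-g_{j-1})(\xi-\xi_j)+\alpha_j,
\]
where $\alpha_j$ is the number closest to $L\xi_j-P_{j-1}(\xi_j)$ subject to $|\alpha_j|\le2h(v_j)/c_2$. The function $P_j$ has slope $g_j$ and depends only on $v_j$. The defects $d_j=|L\xi_j-P_j(\xi_j)|$ satisfy $d_0=Lr/2$ and
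\[
d_j\le\big(d_{j-1}+\Delta_j-2h(v_j)/c_2\big)_+,\qquad\text{where }\Delta_j=(L-g_{j-1})|\xi_j-\xi_{j-1}|.
\]
Since the intervals $Q_j$ are nested, $\sum_{l>i}\Delta_l\le L|Q_i|/2$. Moreover, $\Delta_j=0$ for $j>I$, where $I=J(Q)+1$ in case (I) and $I=J_1$ in case (II).

Suppose that $d_j>0$ for all $j\ge I$. Let $i<I$ be the last index with $d_i=0$, and $i=0$ if there is none. Then
\[
0<d_j\le L|Q_i|-\frac2{c_2}\sum_{i<l\le j}h(v_l)\qquad\text{for all $j>i$,}
\]
which contradicts \eqref{capacity}. Hence $d_j=0$ for some $j\ge I$, and for all larger $j$. Thus, we can choose $J^*>J$ so that, on every branch and for $j\ge J^*-1$, one has $P_j(\xi)=La$ in case (I) and $P_j(\xi)=L\xi$ in case (II).

Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Set
\[
u(\xi,\eta,\zeta)=\sum_{j=1}^{J^*-1}(P_j-P_{j-1})(\xi)\,\chi(\eta/r_j)\qquad\text{in $\Omega_b$.}
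\]
At height $\eta$, this expression only involves nodes of levels $j$ with $r_j>\eta$. For $\eta<r_{J^*}$, it only depends on the endpoint $a$. By Lemma \ref{geometry}(i), $u$ is well defined and smooth in $\Omega$. Clearly, $u(z_0)=0$ and $u(z_1)=Lr$.

In $E_v$ we have $u=P_{j-1}+(P_j-P_{j-1})\chi(\eta/r_j)$ and $\nabla^mP_{j-1}=0$. Also, $g_j-g_{j-1}\le h(v)/r_j$. This difference vanishes unless $j_0<j\le J_1$, in which case $|\xi-\xi_j|\le2r_j$ in $E_v$. Inequality \eqref{derivative} follows.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{high}: sharpness}\label{sharp}

\begin{proposition}\label{extremal}
Let $m<\nu$ and $r\in(0,\frac12]$. Let $f\ge0$ be non-increasing, with $0<F(1)<\infty$. There exist a tree domain $\Omega$ and a function $u\in C^\infty(\Omega)$, vanishing for $\eta\ge\frac12$, such that
\begin{equation}\label{budget}
|\nabla^mu|^*(Cs)\le Cf(s)\qquad\text{for $s>0$,}
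\end{equation}
and $u(z_1)-u(z_0)\ge c\inf_{0\le\rho\le1}\Theta(f,r,\rho)$.
\end{proposition}

\begin{proof}
Write $p=p_0$ and $q=q_0$. Let $\Lambda\ge2^m$ be a large constant, and set $H=\Lambda^{-1}\inf_\rho\Theta(f,r,\rho)$ and $L=H/r$. Since $F(r^\nu)\lesssim\Lambda H\le\Theta(f,r,1)=F(1)$, we have $0<H<\infty$.

We shall verify \eqref{budget} in the following way. Suppose that $\{\nabla^mu\ne0\}$ is covered by sets of measure $\lesssim s_j$ on which $|\nabla^mu|\lesssim f(s_j)$, where $s_{j+1}\le2^{m-\nu}s_j$. Then $\{|\nabla^mu|>Cf(s)\}$ has measure $\lesssim\sum_{s_j<s}s_j\lesssim s$, which is \eqref{budget}.

\smallskip\noindent
\emph{Step 1: The branching numbers.}
The functions $\Phi_j(M)=M^\kappa F(Mr_j^\nu)$ increase to infinity with $M$, and decrease to $0$ as $j\to\infty$. By Proposition \ref{basic}(i),
\[
\Phi_j(2M)\le2\Phi_j(M),\qquad\Phi_{j+1}(2^mM)\ge\Phi_j(M),\qquad\Phi_0(1)\ge2^{-m}F(1)\ge H.
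\]
Let $M_j\ge1$ be the least power of two with $\Phi_j(M_j)\ge H$. Then $M_0=1$, $M_j\le M_{j+1}\le2^mM_j$ and $M_j\to\infty$. Furthermore, $\Phi_j(M_j)\le2H$ if $M_j\ge2$. Put
\[
s_j=M_jr_j^\nu\qquad\text{and}\qquad h_j=f(s_j)r_j^m,
\]
so that $2^{-\nu}s_j\le s_{j+1}\le2^{m-\nu}s_j$. We claim that
\begin{equation}\label{tails}
\sum_{l>j}h_l\gtrsim\frac H{M_j}\quad\text{for all $j\ge0$,}\qquad\sum_{l>j}h_l\lesssim\frac H{M_j}\quad\text{if $M_j\ge2$.}
\end{equation}
The second bound holds because
\[
\sum_{l>j}h_l\le M_j^{-\frac m\nu}\sum_{l>j}f(s_l)s_l^{\frac m\nu}\lesssim M_j^{-\frac m\nu}F(s_j)=\frac{\Phi_j(M_j)}{M_j}.
\]
For the first, let $j'$ be the least index with $M_{j'}^\kappa\ge4M_j^\kappa$. Then $M_{j'}\lesssim M_j$ and $F(s_{j'})\le2HM_{j'}^{-\kappa}\le\frac12HM_j^{-\kappa}$. Hence,
\[
\tfrac12HM_j^{-\kappa}\le F(s_j)-F(s_{j'})\lesssim\sum_{j<l\le j'}f(s_l)s_l^{\frac m\nu}\lesssim M_j^{\frac m\nu}\sum_{l>j}h_l.
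\]

\smallskip\noindent
\emph{Step 2: The available levels.}
Let $k\ge1$ be the first index with $M_k>N(r_k)$, and $k=\infty$ if there is none. Set
\[
\mathcal I=\{j<k:s_j<r^\nu\}\qquad\text{and}\qquad\epsilon_j=r^{\frac1{p'}}s_j^{\frac1p}f(s_j)/H.
\]
Every $j\in\mathcal I$ exceeds $j_0$. We claim that
\begin{equation}\label{plenty}
\|\epsilon_j\|_{\ell^q(\mathcal I)}\ge c\Lambda-C.
\end{equation}
If $k=\infty$, this follows from the inequality $\Theta(f,r,0)\ge\Lambda H$, since $f\le f(s_j)$ on $(s_j,s_{j-1})$. If $k<\infty$, take $\rho=r_k$ and $\tau=\tau(r_k)$. Then
\[
\Theta_1=\Phi_k(N(r_k))\le\Phi_k(M_k)\le2H.
\]
By Proposition \ref{basic}(iii), the interval $(\tau,2^n\tau)$ contributes at most $CH$ to $\Theta_2$. Since $s_{k-1}\le\tau(r_{k-1})\le2^n\tau$, the rest of $(\tau,r^\nu)$ is covered by the intervals $[s_j,s_{j-1}]$ with $j\in\mathcal I$. Thus, \eqref{plenty} follows from the inequality $\Theta(f,r,r_k)\ge\Lambda H$.

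\smallskip\noindent
\emph{Step 3: Choice of the tree.}
Given $J_1<k$, set $M_j'=M_{\min\{j,J_1\}}$ and $h_j'=f(M_j'r_j^\nu)r_j^m\ge h_j$. By the \emph{uniform tree of depth $J_1$} we mean the tree with $M_{J_1}$ equal leaves and branching numbers $M_j'$, endowed with the weights $h(v)=h_j'$ at level $j$. Conditions \eqref{admissible} are fulfilled provided that $M_j\ge r/r_j$ for $j\le J_1$. By \eqref{tails}, condition \eqref{capacity} holds for $i\le J_1$. There are at most $2M_j'$ nodes of level $j$, and hence \eqref{derivative} implies \eqref{budget} for this tree.

\smallskip
Suppose first that $M_j\le r/r_j$ for some $j<k$, and let $J_1$ be the first such index. Since both sides are powers of two and $M_j$ is non-decreasing, $M_{J_1}=r/r_{J_1}$. All the leaves of the uniform tree of depth $J_1$ then have $J(Q)=J_1$. Alternative (I) of Lemma \ref{trial} applies and completes the proof.

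From now on, let $M_j>r/r_j$ for all $j<k$. For $j_0\le j<k$ we then have $M_j\ge2$, whence $M_jh_j\le\Phi_j(M_j)\le2H$. Consequently,
\begin{equation}\label{kick}
b_j:=\frac{h_j}{Lr_j}\le2\qquad\text{for $j_0\le j<k$.}
\end{equation}
If $m=1$, then $\epsilon_j=b_j$, and \eqref{kick} contradicts \eqref{plenty}. Thus $m\ge2$.

\smallskip
\emph{Case $p\ge2$.} By \eqref{exponents}, $\epsilon_j^p=(M_jh_j/H)b_j^{p-1}\le2b_j^{p-1}$ for $j\in\mathcal I$. Since $q=p'$, inequality \eqref{plenty} gives
\[
\sum_{j\in\mathcal I}b_j\ge\frac12\sum_{j\in\mathcal I}\epsilon_j^{p'}>1
\]
if $\Lambda$ is large. Choose a finite $J_1<k$ with $\sum_{j_0<j\le J_1}b_j\ge1$. The leaves of the uniform tree of depth $J_1$ have $J(Q)>J_1$, and alternative (II) applies.

\smallskip
\emph{Case $p<2$.} Now $q=p$, and leaves of different sizes are needed. Discard from $\mathcal I$ the indices with $f(s_j)=0$. For $j\in\mathcal I$, let $\ell_j$ be the least number of the form $2^ir_j$, with $i\ge0$, such that $f(s_j)\ell_j^{m-1}\ge L$. By \eqref{kick}, $f(s_j)\ell_j^{m-1}\le2^mL$. Therefore,
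\[
s_j\ell_j^{1-\nu}\gtrsim s_j\big(f(s_j)/L\big)^p=r\epsilon_j^p.
\]
Let $n_j$ be the integer part of $s_j\ell_j^{-\nu}$. If $n_j=0$, then $s_j\ell_j^{1-\nu}\le s_j^{1/\nu}$, and $\sum_{j\in\mathcal I}s_j^{1/\nu}\lesssim r$. If $n_j\ge1$, then $\ell_j<r$ and $n_j\ell_j\ge\frac12s_j\ell_j^{1-\nu}$. Hence $\sum_{j\in\mathcal I}n_j\ell_j>r$ for large $\Lambda$, by \eqref{plenty}.

Take $n_j$ intervals of length $\ell_j$ for each $j$, and say that they are of type $j$. Select finitely many of them with total length greater than $r$. Lay them end to end from $0$ in non-increasing order of length. An initial portion of this list partitions $[0,r)$ into dyadic intervals, which we take as leaves. A leaf of type $j$ has $j_0<J(Q)\le j<k$. The numbers $M_0,\dots,M_J$ thus fulfill \eqref{admissible}. On a branch $(Q,a)$, set
\[
h(v_l)=\begin{cases}
h_l&\text{if $l\le J(Q)$}\\
L|Q|&\text{if $l=J(Q)+1$}\\
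0&\text{if $l>J(Q)+1$.}
\end{cases}
\]
By \eqref{tails}, $\sum_{l>J(Q)}h_l\lesssim H/M_{J(Q)}\le L|Q|$. Hence, for $i\le J(Q)$,
\[
\sum_{l>i}h(v_l)\gtrsim\max\Big\{L|Q|,\sum_{l>i}h_l\Big\}\gtrsim L|Q_i|,
\]
and alternative (I) applies. The nodes of level $l$ which carry the weight $h_l$ cover a set of measure $\lesssim s_l$, on which $|\nabla^mu|\lesssim f(s_l)$. The nodes of level $J(Q)+1$ belonging to leaves of type $j$ cover a set of measure $\lesssim n_j\ell_j^\nu\le s_j$, on which $|\nabla^mu|\lesssim L\ell_j^{1-m}\le f(s_j)$. This gives \eqref{budget}.
\end{proof}

\begin{proof}[Conclusion of the proofs of Theorems \ref{main} and \ref{high}]
We first show that, for every $r\in(0,\frac12]$ and $0<h<\sigma(r)$, there exist a tree domain $\Omega$ and a smooth function $u$, vanishing for $\eta\ge\frac12$, such that
\begin{equation}\label{lower}
\|\nabla^mu\|_{X(\Omega)}\le1\qquad\text{and}\qquad u(z_1)-u(z_0)\ge ch.
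\end{equation}
It suffices to do this with $\vartheta$ and with $\varrho$ in place of $\sigma$. For $\vartheta$, use Proposition \ref{extremal} and the boundedness of dilations. If the unit ball of $X$ contains a non-increasing function with $F(1)=\infty$, apply that proposition to its truncations and use Proposition \ref{basic}(iv).

As for $\varrho$, let $m\ge2$. There is a non-increasing $f\ge0$ with $\|f\|_X\le1$ and
\[
r\int_{r^\nu}^1f(s)s^{-1+\frac{m-1}\nu}\,ds\gtrsim\varrho(r).
\]
To see this, take a function which nearly attains the associate norm in \eqref{varrho}. Rearrange it, and average it over $(0,2r^\nu)$ if $m-1\le\nu$, and over $(0,1)$ otherwise. Consider the tree with the single leaf $[0,r)$ and with $M_j=1$. It is admissible for $m=1$, so that Lemma \ref{geometry} applies to its domain. The function
\[
u=\xi\sum_{j=1}^{j_0}f(r_j^\nu)r_j^{m-1}\chi(\eta/r_j)
\]
satisfies $u(z_1)-u(z_0)\gtrsim\varrho(r)$. For $1\le j\le j_0$, the set $\Omega\cap\{r_{j+1}\le\eta\le r_j\}$ has measure $\lesssim r_j^\nu$. On this set $|\xi|\le2r_j$, and hence $|\nabla^mu|\lesssim f(r_j^\nu)$. Elsewhere $\nabla^mu=0$. Thus \eqref{budget} holds, and \eqref{lower} is established.

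These functions vanish on a set of measure at least $c$. By Lemma \ref{geometry}(iii), their full norms in $V^mX(\Omega)$ are uniformly bounded. Apply \eqref{lower} at a scale $r'\le r$, and divide the curve from $z_0$ to $z_1$ into five arcs of length at most $r$. Whenever \eqref{mainineq} is in force, we obtain that $\sigma(r')\lesssim\sigma(r)$. Moreover, $\vartheta$ is finite everywhere if it is finite somewhere, because $r^mF(1)\le F(r^\nu)\lesssim\inf_\rho\Theta\le F(1)$. Hence $\sigma$ is a modulus of continuity under condition \eqref{limit}.

Finally, let $\omega$ be a modulus of continuity with $\limsup_{r\to0}\sigma(r)/\omega(r)=\infty$. We construct one bounded domain in $\Jn$ for which the embedding fails. For $i\ge3$, put $t_i=2^{-i}$. By \eqref{lower}, there are scales $r^{(i)}$, tree domains $\Omega_i$ and functions $u_i$ such that
\[
\|\nabla^mu_i\|_{X(\Omega_i)}\le1\qquad\text{and}\qquad u_i(z_1)-u_i(z_0)\ge i\,t_i^{-\mu m}\omega(r^{(i)}).
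\]
The affine map $\Psi_i(\xi,\eta,\zeta)=(8t_i+t_i^\mu\xi,\ t_i(\eta-1),\ t_i\zeta)$ has Lipschitz constant $t_i$ and Jacobian $t_i^\nu$. Hence \eqref{SP} holds in $\Omega_i'=\Psi_i(\Omega_i)$ with a constant independent of $i$. These sets lie in the disjoint slabs $\{7t_i<\xi<10t_i\}$. Define
\[
B=(0,2)^2\times(-1,1)^{n-2}\qquad\text{and}\qquad\Omega=B\cup\bigcup_{i\ge3}\Omega_i'.
\]
Since $|\Omega_i'\cap B|\ge c|\Omega_i'|$, for every constant $a$ we have
\[
\|\varphi-a\|_{L^{\nu'}(\Omega_i')}\le C\|\nabla\varphi\|_{L^1(\Omega_i')}+C\|\varphi-a\|_{L^{\nu'}(\Omega_i'\cap B)}.
\]
Let $a$ be the mean value of $\varphi$ over $B$, and take the $\ell^{\nu'}$ norm in $i$. The Sobolev-Poincar\'e inequality in $B$ then gives \eqref{SP} in $\Omega$. By Theorem \ref{A}, $\Omega\in\Jn$.

The function $u_i\circ\Psi_i^{-1}$, continued by $0$, is smooth in $\Omega$ and vanishes in $B$. Its norm in $V^mX(\Omega)$ is therefore at most $Ct_i^{-\mu m}$. The points $\Psi_i(z_0)$ and $\Psi_i(z_1)$ are at geodesic distance at most $5t_ir^{(i)}\le r^{(i)}$. Thus, the ratio of its seminorm in $\Cc^{\omega(\cdot)}(\Omega)$ to its norm in $V^mX(\Omega)$ tends to infinity with $i$.
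\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{lebesgue}]
For $m\ge2$, a computation shows that $\varrho$ has the behavior displayed in part (i). Theorem \ref{high} hence settles the case $m\ge\nu$, which always falls under (i). Let $m<\nu$. The assumption of (i) is then equivalent to the inclusion $L^p(0,1)\subset L^{p_0,q_0}(0,1)$. If it holds, scaling and \eqref{exponents} give
\[
\Theta(f,r,0)\lesssim r^{\frac1{p_0'}+\frac\nu{p_0}-\frac\nu p}\|f\|_{L^p}=r^{m-\frac\nu p}\|f\|_{L^p}.
\]
Thus $\vartheta\lesssim\varrho$, and (i) follows.

Consider (ii). If $p\le\nu/m$, then $\gamma<0$, and $\vartheta=\infty$ by Proposition \ref{basic}(iv). Let $p>\nu/m$, and set
\[
h=\Big(\int_r^1\rho^{-\gamma p}\,\frac{d\rho}\rho\Big)^{-\frac1p}.
\]
We have $\varrho(r)\lesssim r^{m-\nu/p}\lesssim h$, and so it suffices to show that $\vartheta(r)\approx h$. For $\rho\ge r$ and $s=\rho^n$, one has $\Theta(f,r,\rho)=\rho^\gamma s^{1/p-m/\nu}F(s)$. By Hardy's inequality,
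\[
h^{-p}\inf_\rho\Theta(f,r,\rho)^p\le\int_0^1\big(s^{\frac1p-\frac m\nu}F(s)\big)^p\,\frac{ds}s\lesssim\|f\|_{L^p}^p.
\]
Hence $\vartheta(r)\lesssim h$. Conversely, define $f_1$ on $(0,1)$ by $f_1(\tau(\rho))=h/(N(\rho)\rho^m)$. The number $e=(\nu-n)(p-1)+\nu-1-(m-1)p$ is positive, and $1-p+e=-\gamma p$. Therefore,
\[
\|f_1\|_{L^p}^p\approx h^p\Big(\int_r^1\rho^{-\gamma p}\,\frac{d\rho}\rho+r^{1-p}\int_0^r\rho^e\,\frac{d\rho}\rho\Big)\approx1.
\]
Choose a non-increasing $f_2\ge0$ with $\|f_2\|_{L^p}=1$ and $f_2\notin L^{p_0,q_0}$, and let $f=f_1^*+f_2$. Then $\Theta(f,r,0)=\infty$. Since $f_1\approx f_1(s)$ on $(s/2,s)$, we have $F(s)\gtrsim s^{m/\nu}f_1(s)$. By \eqref{N}, $\Theta(f,r,\rho)\gtrsim h$ for every $\rho>0$. Hence $\vartheta(r)\gtrsim h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extreme} and of Example \ref{orlicz}]
If $\nu=n$, then $\Theta(f,r,r)=F(r^n)$. Part (i) of the corollary thus follows from Proposition \ref{basic}(iv).

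Let $m=1$. By \eqref{N},
\begin{equation}\label{first}
\Theta_1=\max\{r,\rho\}\rho^{n-\nu}\,\tau(\rho)^{-\frac1\nu}F(\tau(\rho))\ge\max\{r,\rho\}^{n+1-\nu}f(\tau(\rho))
\end{equation}
for $\rho>0$. If $X\ne L^\infty$, there is an unbounded non-increasing $f_2\ge0$ with $\|f_2\|_X=1$, and $\Theta(f_2,r,0)=\infty$. For $\nu\ge n+1$, the choice $f=1+f_2$ in \eqref{first} gives $\vartheta\ge\frac12$. This proves (ii).

In the setting of Example \ref{orlicz}, let $\phi(s)=\max\{s,r^n\}^{-\theta/n}$. The choice $f=\phi/\|\phi\|_{L^A}+f_2$ in \eqref{first} shows that $\vartheta(r)\gtrsim1/\|\phi\|_{L^A}$. Conversely, suppose that $\inf_\rho\Theta(f,r,\rho)\ge h$. The equality in \eqref{first} yields $s^{-1/\nu}F(s)\ge h\phi(s)$ for $s\in[r^n,1]$. This extends to all $s\in(0,1)$, as the left-hand side is non-increasing. The assumption on the index of $A$ makes the operator $f\mapsto s^{-1/\nu}F(s)$ bounded on $L^A(0,1)$; see \cite[Chapter 3, Theorem 5.15]{BS}. Hence $h\|\phi\|_{L^A}\lesssim\|f\|_{L^A}$, and $\vartheta(r)$ is comparable to \eqref{orl}.
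\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS} A. Alberico, A. Cianchi, L. Pick and L. Slav\'ikov\'a, \emph{On the modulus of continuity of fractional Orlicz-Sobolev functions}, arXiv preprint, January 2024.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Gaussian heat kernel bounds through elliptic Moser iteration}, J. Math. Pures Appl. \textbf{106} (2016), 995--1037.

\bibitem{BK} S. M. Buckley and P. Koskela, \emph{Criteria for imbeddings of Sobolev-Poincar\'e type}, Internat. Math. Res. Notices (1996), no. 18, 881--901.

\bibitem{Ci} A. Cianchi, \emph{Continuity properties of functions from Orlicz-Sobolev spaces and embedding theorems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{23} (1996), 575--608.

\bibitem{CP} A. Cianchi and L. Pick, \emph{Sobolev embeddings into spaces of Campanato, Morrey, and H\"older type}, J. Math. Anal. Appl. \textbf{282} (2003), 128--150.

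\bibitem{CPS} A. Cianchi, L. Pick and L. Slav\'ikov\'a, \emph{Higher-order Sobolev embeddings and isoperimetric inequalities}, Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{CR} A. Cianchi and M. Randolfi, \emph{On the modulus of continuity of weakly differentiable functions}, Indiana Univ. Math. J. \textbf{60} (2011), 1939--1973.

\bibitem{Co} T. Coulhon, \emph{Espaces de Lipschitz et in\'egalit\'es de Poincar\'e}, J. Funct. Anal. \textbf{136} (1996), 81--113.

\bibitem{Ha} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Isoperimetric inequalities and imbedding theorems in irregular domains}, J. London Math. Soc. \textbf{58} (1998), 425--450.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{Sobolev inequalities on sets with irregular boundaries}, Z. Anal. Anwendungen \textbf{19} (2000), 369--380.

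\bibitem{Ko} P. Koskela, \emph{Extensions and imbeddings}, J. Funct. Anal. \textbf{159} (1998), 369--383.

\bibitem{MM} J. Mart\'in and M. Milman, \emph{Fractional Sobolev inequalities: symmetrization, isoperimetry and interpolation}, Ast\'erisque \textbf{366} (2014).

\bibitem{Ma60} V. G. Maz'ya, \emph{Classes of domains and imbedding theorems for function spaces}, Soviet Math. Dokl. \textbf{1} (1960), 882--885.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MS} N. G. Meyers and J. Serrin, \emph{$H=W$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{51} (1964), 1055--1056.

\end{thebibliography}

\end{document}
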